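\documentclass[a4paper,reqno,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\op}{\mathrm{o}}
\newcommand{\av}{\mathrm{av}}
\newcommand{\Db}{\mathsf{D}^{\mathrm b}}
\newcommand{\Dsg}{\mathsf{D}_{\mathrm{sg}}^{\ZZ}}
\def\mod{\operatorname{\mathsf{mod}}}
\DeclareMathOperator{\proj}{\mathsf{proj}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\thick}{\mathsf{thick}}
\DeclareMathOperator{\per}{\mathsf{per}}
\DeclareMathOperator{\qgr}{\mathsf{qgr}}
\DeclareMathOperator{\CM}{\mathsf{CM}}
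\DeclareMathOperator{\uCM}{\underline{\mathsf{CM}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\uHom}{\underline{Hom}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\uEnd}{\underline{End}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\gldim}{gldim}

\begin{document}

\title[A short proof of the tilting theorem in dimension one]
{A short proof of the tilting theorem for\\ Artin-Schelter Gorenstein algebras of dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tilting objects turn questions on graded Cohen-Macaulay modules into questions on finite dimensional algebras. For a ring-indecomposable $\NN$-graded Artin-Schelter Gorenstein algebra $A$ of dimension one, Iyama, Kimura and Ueyama showed that $\uCM_0^{\ZZ}A$ has a silting object exactly when $A_0$ has finite global dimension. They also showed that it then has a tilting object exactly when $A$ is regular or its average Gorenstein parameter is at most zero. We give a short proof of their theorem, including the explicit tilting object and its endomorphism algebra. The main tool is the Nakayama functor on modules of finite length. The canonical bimodule, local duality, the construction of a Serre functor and semiorthogonal decompositions are not needed, and the combinatorial part of the original proof is replaced by one formula.
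\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Maximal Cohen-Macaulay (CM) modules are a meeting point of commutative algebra and representation theory \cite{Au,Yo}. Over a graded Iwanaga-Gorenstein algebra $A$, they form a Frobenius category
\[\CM^{\ZZ}A=\{M\in\mod^{\ZZ}A\mid \Ext^\ell_A(M,A)=0\text{ for }\ell>0\},\]
whose stable category is the singularity category $\Dsg(A)=\Db(\mod^{\ZZ}A)/\mathsf K^{\mathrm b}(\proj^{\ZZ}A)$ \cite{Bu,Or}.

Such categories are often understood through a good generator; see \cite{Iy} for a survey. An object $T$ which generates a triangulated category as a thick subcategory is \emph{silting} if $\Hom(T,T[\ell])=0$ for $\ell>0$, and \emph{tilting} if this holds for $\ell\ne0$. The existence of tilting objects was settled by Yamaura \cite{Ya} for selfinjective algebras, and by Buchweitz, Iyama and Yamaura \cite{BIY} for commutative Gorenstein rings of dimension one. Iyama, Kimura and Ueyama \cite{IKU} extended the latter result to Artin-Schelter (AS) Gorenstein algebras (Definition \ref{AS}). Our purpose is to give a simpler proof of their theorem.

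The setting is as follows.
\begin{itemize}
\item[(A1)] $A$ is a basic $\NN$-graded AS-Gorenstein algebra of dimension $1$, indecomposable as a ring.
\end{itemize}
Let $(e_s)_{s\in\II}$ be a complete set of primitive orthogonal idempotents of $A_0$. Write $\nu$ for the Nakayama permutation, $(p_s)_{s\in\II}$ for the Gorenstein parameters, and $p_{\av}$ for their average. Let $\qgr A$ be the quotient of $\mod^{\ZZ}A$ by the modules of finite length, and put
\[Q:=\bigoplus_{i\in\ZZ}\Hom_{\qgr A}(A,A(i)),\qquad
\CM_0^{\ZZ}A:=\{M\in\CM^{\ZZ}A\mid M\otimes_AQ\in\proj^{\ZZ}Q\}.\]
Fix any $q\ge1$ with $\proj^{\ZZ}Q=\add\bigoplus_{i=1}^qQ(i)$; one exists by Proposition \ref{qgr}. Define
\begin{equation}\label{V}
V:=\bigoplus_{s\in\II}\bigoplus_{i=1}^{q-p_s}e_{\nu s}A(i)_{\ge0}=V^1\oplus V^2,
\end{equation}
where $V^1$ collects the terms with $i\le-p_s$ and $V^2$ the others.

\begin{thm}[{\cite[Theorem 1.1]{IKU}}; Propositions \ref{silting}, \ref{tilting}, \ref{no tilting}, \ref{Gamma}]\label{main}
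Let $A$ satisfy \textup{(A1)}.
\begin{enumerate}
\item There is a silting object in $\uCM_0^{\ZZ}A$ if and only if $\gldim A_0<\infty$.
\end{enumerate}
Suppose from now on that $\gldim A_0<\infty$.
\begin{enumerate}\setcounter{enumi}{1}
\item $V$ is a silting object of $\uCM_0^{\ZZ}A$.
\item There is a tilting object in $\uCM_0^{\ZZ}A$ if and only if $p_{\av}\le0$ or $A$ is AS-regular.
\end{enumerate}
Suppose in addition that $p_s\le0$ for all $s\in\II$, and put $\Gamma:=\uEnd(V)$.
\begin{enumerate}\setcounter{enumi}{3}
\item $V$ is a tilting object, and $\uCM_0^{\ZZ}A\simeq\per\Gamma$ as triangulated categories.
\item $\Gamma$ is Iwanaga-Gorenstein, and
$\Gamma\simeq\left[\begin{smallmatrix}\End(V^1)&0\\ \Hom(V^1,V^2)&\End(V^2)\end{smallmatrix}\right]$.
It is the algebra of matrices over $Q$, indexed by the terms of \eqref{V}, with components
\[\uHom(e_{\nu s}A(i)_{\ge0},e_{\nu t}A(j)_{\ge0})=
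\begin{cases}
e_{\nu t}A_{j-i}e_{\nu s}& i\le-p_s,\ j\le-p_t,\\
0& i>-p_s,\ j\le-p_t,\\
e_{\nu t}Q_{j-i}e_{\nu s}& j>-p_t.
\end{cases}\]
\item Let the quiver of $A_0$ be acyclic. The indecomposable summands of $V$, up to isomorphism, can be ordered into a full strong exceptional collection if and only if $\qgr A$ is semisimple.
\end{enumerate}
\end{thm}

The semisimplicity in (6) is not mentioned in \cite[Theorem 1.1(6)]{IKU}, but it is assumed in \cite[Corollary 5.6]{IKU}, where that assertion is proved. We include the converse to show that it cannot be dropped; see also Example \ref{example}.

Part (3) depends on the next result, which holds in every dimension.

\begin{thm}[{\cite[Theorem 4.7]{IKU}}; Theorem \ref{regrade}]\label{main2}
A ring-indecomposable basic $\NN$-graded AS-Gorenstein algebra is graded Morita equivalent to one whose Gorenstein parameters all lie in $\{\lfloor p_{\av}\rfloor,\lceil p_{\av}\rceil\}$.
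\end{thm}

The proof in \cite{IKU} constructs the canonical bimodule $\omega$ from local cohomology, proves local duality and the invertibility of $\omega$, and shows that $-\otimes_A\omega$ is a Serre functor. Part (4) is then obtained either from Serre duality or from Orlov-type semiorthogonal decompositions, while Theorem \ref{main2} rests on an appendix about integer matrices. We know of no other proof. The later papers \cite{IL} and \cite{WY} adapt, respectively, the calculation with $\omega$ and the regrading technique of \cite{IKU}.

We work instead with the functor $N=D\Ext^1_A(-,A)$ on modules of finite length, which is an autoequivalence almost by definition. There are three main simplifications.
\begin{itemize}
\item \emph{Negative extensions need no duality.} If all $p_s\le0$, then $V$ has no nonzero map to a projective module generated in non-negative degrees. Every syzygy of $V$ lies in such a module.
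\item \emph{The regrading is explicit.} If $\nu^g=1$, give each simple module $S$ the new degree
\[\Big\lfloor\frac1g\sum_{n=0}^{g-1}\deg N^nS\Big\rfloor.\]
This proves Theorem \ref{main2} and replaces the whole appendix of \cite{IKU}.
\item \emph{Duality is needed only when one argument has finite length.} In that case it can be read off from a complete resolution (Lemma \ref{duality}). This suffices for the obstruction in (3) and for the Gorenstein property in (5).
\end{itemize}

Other steps follow earlier work. The object $V$, the proof that it is presilting, the use of truncated projectives and injectives for generation, and the degree estimate in Proposition \ref{no tilting} come from \cite{BIY,IKU}. The necessity of $\gldim A_0<\infty$ is proved as in \cite{Ya,IKU}. The vanishing in the first item above occurs in the proof of \cite[Proposition 5.13(5)]{IKU}, where it serves to compute $\Gamma$; applying it to syzygies parallels the argument of \cite{Ya} in dimension zero. No result of \cite{BIY,IKU,Ya} is assumed. The general facts we use are listed in Subsection \ref{facts}.

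\subsection{Conventions}
Algebras are over a field $k$, modules are graded right modules, and $D$ is the graded $k$-dual. We write $\mod^{\ZZ}A$, $\proj^{\ZZ}A$ and $\FF$ for the categories of finitely generated modules, finitely generated projective modules, and modules of finite length. Projective modules are always finitely generated, and $\Omega M$ is the kernel of a projective cover of $M$. We put $M(n)_i=M_{n+i}$, $M_{\ge n}=\bigoplus_{i\ge n}M_i$ and $M_{<n}=M/M_{\ge n}$.

Without a subscript, $\Hom$, $\End$ and $\Ext$ of modules refer to maps of degree zero. The subscript $A$ indicates the sum over all degree shifts. Morphisms in $\Dsg(A)$ are written $\uHom$. An exceptional object may have any division algebra as its endomorphism ring.

\section{Preliminaries}

Let $A$ be a Noetherian $\NN$-graded algebra with $\dim_kA_i<\infty$ for all $i$. We assume that $A$ is \emph{basic}, meaning that the modules $e_sA$ $(s\in\II)$ are pairwise non-isomorphic. Let $S_s$ and $S_s^{\op}$ be the tops of $e_sA$ and $Ae_s$. Every simple module has the form $S=S_s(j)$ and sits in the single degree $\deg S=-j$. Its projective cover $P(S)=e_sA(j)$ lives in degrees $\ge\deg S$, and its injective hull $I(S)=D(Ae_s)(j)$ lives in degrees $\le\deg S$.

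\subsection{Standard facts}\label{facts}
In (F1) and (F2), $A$ has injective dimension $d<\infty$ on both sides.
\begin{itemize}
\item[(F1)] \cite{Bu} $\RHom_A(-,A)$ is a duality between $\Db(\mod^{\ZZ}A)$ and $\Db(\mod^{\ZZ}A^{\op})$. It restricts to a duality $\Hom_A(-,A)$ between CM modules.

\item[(F2)] \cite{Bu} The natural functor $\uCM^{\ZZ}A\to\Dsg(A)$ is a triangle equivalence. A CM module $M$ has a \emph{complete resolution} $C$, functorial up to homotopy. This is an exact complex of projectives with CM cycles and $M=\Cok(C^{-1}\to C^0)$. For $Y\in\mod^{\ZZ}A$, the space $\uHom(M,Y)=H^0\Hom(C,Y)$ is the quotient of $\Hom(M,Y)$ by the maps factoring through projectives. For $X,Y\in\mod^{\ZZ}A$, we have $\uHom(X,Y[\ell])=\Ext^\ell(X,Y)$ if $\ell>d$, or if $\ell>0$ and $X$ is CM.

\item[(F3)] \cite[Section 2]{AZ} For $L,M\in\mod^{\ZZ}A$, put $\widetilde M:=\bigoplus_i\Hom_{\qgr A}(A(-i),M)$. Then
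\[\Hom(L,\widetilde M)=\Hom_{\qgr A}(L,M)=\varinjlim\Hom(L_{\ge n},M).\]
The kernel and cokernel of $M\to\widetilde M$ are unions of modules of finite length. Moreover $\Hom(X,\widetilde M)=0=\Ext^1(X,\widetilde M)$ for $X\in\FF$.

\item[(F4)] \cite{Ke} A tilting object $T$ of an idempotent complete algebraic triangulated category gives a triangle equivalence with $\per\End(T)$ which sends $T$ to $\End(T)$. This applies to thick subcategories of the Krull-Schmidt category $\uCM^{\ZZ}A$.

\item[(F5)] A finite dimensional block triangular matrix algebra has finite global dimension if its diagonal blocks do \cite{FGR}. Also $\gldim A<\infty$ if every $S_s$ has finite projective dimension \cite{Ei}.
\end{itemize}

\subsection{The Nakayama functor}

\begin{dfn}\label{AS}
The algebra $A$ is \emph{AS-Gorenstein of dimension $d$} if it has injective dimension $d$ on both sides and, for each $s\in\II$, there are $\nu s\in\II$ and $p_s\in\ZZ$ with
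\[\RHom_A(S_s,A)\simeq S^{\op}_{\nu s}(p_s)[-d].\]
It is \emph{AS-regular} if moreover $\gldim A<\infty$.
\end{dfn}

Let $A$ be AS-Gorenstein of dimension $d$. By (F1), $\nu$ is injective, hence a permutation. Thus $\RHom_A(-,A)[d]$ matches the simple modules on the two sides, and $A^{\op}$ is also AS-Gorenstein. The following lemma is standard; compare \cite[Section 5]{RR}.

\begin{lem}\label{N}
The functor $N:=D\Ext^d_A(-,A)$ is an exact $k$-linear autoequivalence of $\FF$ which commutes with degree shifts, and $NS_s\simeq S_{\nu s}(-p_s)$. For $X\in\FF$ and $P\in\proj^{\ZZ}A$, we have $\Ext^\ell(X,P)=0$ if $\ell\neq d$, and there is a natural isomorphism
\begin{equation}\label{Nformula}
\Ext^d(X,P)\simeq D\Hom(P,NX).
\end{equation}
\end{lem}

\begin{proof}
By induction on length, $\RHom_A(-,A)[d]$ and its inverse send modules of finite length to modules of finite length. This gives everything except \eqref{Nformula}. Both sides of \eqref{Nformula} are $(P\otimes_A\Ext^d_A(X,A))_0$.
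\end{proof}

For a simple module $S$, put
\[W_S:=P(NS).\]
These are all the indecomposable projective modules. By \eqref{Nformula}, for $X\in\FF$ we have
\begin{equation}\label{factor}
\Ext^d(X,W_S)\ne0\iff S\text{ is a composition factor of }X.
\end{equation}

\section{Cohen-Macaulay modules in dimension one}

Throughout this section, $A$ is AS-Gorenstein of dimension $1$.

\subsection{The category $\qgr A$}

\begin{lem}\label{CM}
A module $M\in\mod^{\ZZ}A$ is CM if and only if it has no simple submodule.
\end{lem}

\begin{proof}
A CM module embeds in a projective module, which has no simple submodule. If $M$ is not CM, then $\Ext^1_A(M,A)$ has a simple quotient $L$. As this Ext module is the top cohomology of $\RHom_A(M,A)$, we get a nonzero morphism $\RHom_A(M,A)\to L[-1]$. Now $L[-1]\simeq\RHom_A(S,A)$ for a simple module $S$, so (F1) gives a nonzero map $S\to M$.
\end{proof}

Hence, for any $M\in\mod^{\ZZ}A$, the module $M_{\ge n}$ is CM for $n\gg0$. It follows that $\Ext^1_A(M,A)$ is a quotient of $\Ext^1_A(M_{<n},A)$, and so has finite length.

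\begin{prop}\label{qgr}
\begin{enumerate}
\item Each $A(i)$ is both projective and injective in $\qgr A$. Hence all projective objects of $\qgr A$ are injective.
\item We have $\widetilde M\simeq M\otimes_AQ$, and this defines a fully faithful functor $\qgr A\to\mod^{\ZZ}Q$. Hence a CM module lies in $\CM_0^{\ZZ}A$ if and only if it is projective in $\qgr A$.
\item There is $q\ge1$ such that every $A(j)$ lies in $\add\bigoplus_{i=1}^qA(i)$ in $\qgr A$. This condition on $q$ is equivalent to $\proj^{\ZZ}Q=\add\bigoplus_{i=1}^qQ(i)$.
\item We have $\uCM_0^{\ZZ}A=\thick\FF$ inside $\Dsg(A)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) A short exact sequence in $\qgr A$ comes from one in $\mod^{\ZZ}A$. Its truncations in high degrees consist of CM modules, so they stay exact under $\Hom(-,A(i))$. Taking the limit in (F3) shows that $A(i)$ is injective.

Since $\Ext^1_A(-,A)$ takes values of finite length, $\Hom_A(-,A)$ and $\Hom_{A^{\op}}(-,A)$ induce exact functors between $\qgr A$ and $\qgr A^{\op}$. These are inverse dualities by (F1), because every object is represented by a CM module. So $A(i)$, being dual to an injective object, is projective.

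(2) By (1), $M\mapsto\widetilde M$ is exact. The natural maps $L\otimes_AQ\to\widetilde L$ and $\Hom_{\qgr A}(L,M)\to\Hom_Q(\widetilde L,\widetilde M)_0$ are bijective for free $L$. A free presentation gives the same for every $L\in\mod^{\ZZ}A$.

(3) Choose $q$ so that $A_{\ge1}$ is generated in degrees $\le q$ on both sides. In $\qgr A$, the object $A\simeq A_{\ge1}$ is then a quotient, hence a summand, of a sum of copies of $A(-1),\dots,A(-q)$. Dualizing the same statement for $A^{\op}$ gives $A\in\add\bigoplus_{i=1}^qA(i)$. Thus the additive closure of any $q$ consecutive shifts of $A$ contains the two neighbouring shifts, and so contains all shifts. The last sentence follows from (2).

(4) Let $M\in\CM_0^{\ZZ}A$. In $\qgr A$ it is a summand of a projective module $P$, so the module $M_{\ge n}$ is a summand of $P_{\ge n}$ for $n\gg0$. Since $P_{\ge n}\simeq P_{<n}[-1]$ in $\Dsg(A)$ and $M_{<n}\in\FF$, we get $M\in\thick\FF$.

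Conversely, a CM module in $\thick\FF$ lies in the thick subcategory of $\Db(\mod^{\ZZ}A)$ generated by $\FF$ and $\proj^{\ZZ}A$. It therefore has finite projective dimension in $\qgr A$. By (1), it is projective there.
\end{proof}

\subsection{Injective hulls and duality}

\begin{lem}\label{hull}
For each simple module $S$, there is an exact sequence
\[0\to W_S\to\widetilde W_S\to I(S)\to0.\]
In particular, $(W_S)_{\ge0}=(\widetilde W_S)_{\ge0}$ if $\deg S<0$.
\end{lem}

\begin{proof}
The first map is injective since $W_S$ has no simple submodule. Its cokernel $I$ is a union of modules of finite length. For $X\in\FF$, (F3) and \eqref{Nformula} give
\[\Hom(X,I)\simeq\Ext^1(X,W_S)\simeq D\Hom(P(NS),NX).\]
As $N$ is an equivalence, this space has dimension $[X:S]\dim_k\End(S)=\dim_k\Hom(X,I(S))$. Taking $X$ simple shows that $I$ has socle $S$, so $I$ embeds in $I(S)$. Taking $X=I(S)_{\ge n}$ for all $n$ shows that the embedding is onto.
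\end{proof}

The next lemma accounts for the upper limit of summation in \eqref{V}.

\begin{lem}\label{window}
Let $q$ be any integer as in Proposition \textup{\ref{qgr}(3)}, and put $W:=\bigoplus_{-q\le\deg S<0}W_S$. In $\qgr A$, every projective module $P$ lies in $\add W$.
\end{lem}

\begin{proof}
By Lemmas \ref{hull} and \ref{CM}, $M:=\widetilde P_{\ge-q}$ is a finitely generated CM module, isomorphic to $P$ in $\qgr A$. The module $M_{<0}$ lives in degrees $-q,\dots,-1$, so by Lemma \ref{hull} it embeds in $\widetilde F/F$ for some module $F\in\add W$. Since $\Ext^1(M,F)=0$, the composite $M\to M_{<0}\to\widetilde F/F$ lifts to a map $f:M\to\widetilde F$. This lift is injective in degrees $-q,\dots,-1$.

By (F3), $f$ corresponds to a morphism $\phi:P\to F$ in $\qgr A$, and its component of degree $-i\ge-q$ is $\Hom_{\qgr A}(A(i),\phi)$. Hence $\Hom_{\qgr A}(A(i),\Ker\phi)=0$ for $1\le i\le q$, and so for all $i$. Therefore $\phi$ is a monomorphism. It splits because $P$ is injective in $\qgr A$.
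\end{proof}

We finish with a special case of Auslander's duality (see \cite{Au} and \cite[Theorem 3.14]{IKU}). Complete resolutions are used for the same purpose in \cite{Bu,Mu}.

\begin{lem}\label{duality}
For $X\in\FF$ and $M\in\Dsg(A)$, there is an isomorphism, natural in $M$,
\[\uHom(X,M)\simeq D\uHom(M,NX).\]
\end{lem}

\begin{proof}
We may take $M$ to be CM. Let $C$ be its complete resolution and $Z^j:=\Ker(C^j\to C^{j+1})$, so that $M\simeq Z^{-1}[2]$. Put $E:=\Ext^1(X,-)$. Since $\Hom(X,Z^{j+1})=0=\Ext^2(X,C^j)$, the sequences
\[0\to E(Z^j)\to E(C^j)\to E(Z^{j+1})\to\Ext^2(X,Z^j)\to0\]
are exact. Applying $E$ termwise to $C$, we obtain
\[H^0E(C)=\Cok\big(E(C^{-1})\to E(Z^0)\big)=\Ext^2(X,Z^{-1})=\uHom(X,M).\]
On the other hand, \eqref{Nformula} gives $H^0E(C)\simeq DH^0\Hom(C,NX)=D\uHom(M,NX)$. Both identifications are natural in $C$.
\end{proof}

\section{Averaging the Gorenstein parameters}

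Here $A$ is ring-indecomposable and AS-Gorenstein of any dimension $d$. Fix $g\ge1$ with $\nu^g=1$. For a simple module $S$, define
\[\mu(S):=\frac1g\sum_{n=0}^{g-1}\deg N^nS,\qquad\text{and put}\quad h_s:=\lfloor\mu(S_s)\rfloor.\]

\begin{thm}\label{regrade}
Let $B$ be the algebra $A$ with $e_tA_me_s$ placed in degree $m+h_s-h_t$. Then $B$ is a ring-indecomposable basic $\NN$-graded AS-Gorenstein algebra of dimension $d$, graded Morita equivalent to $A$. Its Gorenstein parameters lie in $\{\lfloor p_{\av}\rfloor,\lceil p_{\av}\rceil\}$ and have average $p_{\av}$.
\end{thm}

The proof uses two properties of $N$, which correspond to \cite[Propositions 4.2(2) and 4.4]{IKU}.

\begin{lem}\label{order}
Let $S$ and $S'$ be simple modules.
\begin{enumerate}
\item If $\Hom(P(S),P(S'))\ne0$, then $\deg N^nS\ge\deg N^nS'$ for all $n\in\ZZ$.
\item $N^gS\simeq S(-gp_{\av})$.
\end{enumerate}
\end{lem}

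\begin{proof}
(1) For $m\gg0$, the module $X=P(S')_{<m}\in\FF$ has top $S'$ and a composition factor $S$. So $N^nX$ has top $N^nS'$ and a composition factor $N^nS$.

(2) We have $N^gS_s\simeq S_s(-c_s)$, where $c_s=\sum_{n=0}^{g-1}p_{\nu^ns}$. If $e_tA_me_s=\Hom(e_sA(-m),e_tA)$ is nonzero, then (1) gives $m+nc_s\ge nc_t$ for all $n\in\ZZ$, so $c_s=c_t$. As $A$ is ring-indecomposable, all the $c_s$ are equal. Their average is $gp_{\av}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{regrade}]
A graded $A$-module $M$ becomes a graded $B$-module when $M_ne_s$ is placed in degree $n+h_s$. This identifies the two categories of graded modules, compatibly with degree shifts. The new degree of a simple module $S$ is $\lfloor\mu(S)\rfloor$.

If $e_tA_me_s\ne0$, then Lemma \ref{order}(1) gives $m+\mu(S_s)\ge\mu(S_t)$, and hence $m+h_s\ge h_t$. So $B$ is $\NN$-graded. The underlying ring, the idempotents $e_s$ and the underlying modules of the $S_s$ have not changed. Thus $B$ is basic, ring-indecomposable and AS-Gorenstein of dimension $d$.

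By \eqref{factor}, $NS$ is the top of the only indecomposable projective $P$ with $\Ext^d(S,P)\neq0$. It is therefore the same for $A$ and $B$. Lemma \ref{order}(2) gives $\mu(NS)=\mu(S)+p_{\av}$, so the Gorenstein parameters of $B$ are
\[\lfloor\mu(NS_s)\rfloor-\lfloor\mu(S_s)\rfloor=\lfloor\mu(S_s)+p_{\av}\rfloor-\lfloor\mu(S_s)\rfloor\in\{\lfloor p_{\av}\rfloor,\lceil p_{\av}\rceil\}.\]
The left side equals $p_s+h_{\nu s}-h_s$, so the average is unchanged.
\end{proof}

\section{Tilting theory for the stable category}

From now on $A$ satisfies (A1). For a simple module $S$, put $V_S:=(W_S)_{\ge0}$. If $S=S_s(i+p_s)$, then $NS=S_{\nu s}(i)$ and $W_S=e_{\nu s}A(i)$. Thus \eqref{V} reads
\[V=\bigoplus_{\deg S\ge-q,\ \deg NS<0}V_S,\]
and $V^1$, $V^2$ consist of the terms with $\deg S\ge0$ and $\deg S<0$ respectively. In particular,
\begin{equation}\label{U}
V=U_{\ge0}\quad\text{for a projective module $U$ generated in negative degrees.}
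\end{equation}
So $V\in\CM_0^{\ZZ}A$ by Lemma \ref{CM} and Proposition \ref{qgr}(2).

\subsection{Construction of silting and tilting objects}

\begin{prop}\label{silting}
If $\gldim A_0<\infty$, then $V$ is silting in $\uCM_0^{\ZZ}A$. Conversely, if $\uCM_0^{\ZZ}A$ has a silting object, then $\gldim A_0<\infty$.
\end{prop}

\begin{proof}
For $\ell\ge1$, the module $M=\Omega^{\ell-1}V$ is CM and lives in non-negative degrees. The exact sequence
\[0=\Hom(M,U_{<0})\to\Ext^1(M,V)\to\Ext^1(M,U)=0\]
shows that $\uHom(V,V[\ell])=0$.

We turn to generation. If $\deg S\ge-q$, then $V_S$ is a summand of $V$ or is projective, so $V_S\in\thick V$. Lemmas \ref{window} and \ref{hull} then give, for every projective module $P$,
\[\widetilde P_{\ge0}\in\add\widetilde W_{\ge0}=\add W_{\ge0}\subset\thick V.\]
This covers the remaining modules $V_S=(\widetilde W_S)_{\ge0}$ with $\deg S<-q$. So for all $S$, the subcategory $\thick V$ contains
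\[(W_S)_{<0}\simeq V_S[1]\qquad\text{and}\qquad I(S)_{\ge0}=(\widetilde W_S)_{\ge0}/V_S.\]
The modules living in a fixed finite interval of degrees are the modules over a triangular matrix algebra with diagonal blocks $A_0$. If $\gldim A_0<\infty$, this algebra has finite global dimension by (F5). For the interval $[-n,-1]$, its indecomposable projectives have the form $(W_S)_{<0}$. For $[0,n]$, its indecomposable injectives have the form $I(S)_{\ge0}$. Taking finite projective or injective resolutions, we see that every simple module lies in $\thick V$. Hence $\thick V=\uCM_0^{\ZZ}A$ by Proposition \ref{qgr}(4).

For the converse, let $X=\bigoplus_sS_s$. The degree zero part of its minimal projective resolution over $A$ is a projective resolution over $A_0$. Therefore
\[\Ext^\ell_{A_0}(X,X)=\Ext^\ell(X,X)=\uHom(X,X[\ell])\qquad(\ell\ge2).\]
If there is a silting object, then $X$ is built from finitely many of its shifts by extensions and summands, so the right side vanishes for $\ell\gg0$. Hence $\gldim A_0<\infty$.
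\end{proof}

\begin{lem}\label{Hom}
For a projective module $P$ and a simple module $S$, we have
\[\Hom(P_{\ge0},V_S)\simeq\begin{cases}\Hom(P,W_S)&\deg S\ge0,\\ \Hom_{\qgr A}(P,W_S)&\deg S<0.\end{cases}\]
Corresponding morphisms have the same image in $\qgr A$.
\end{lem}

\begin{proof}
If $\deg S\ge0$, then $\Hom(P_{<0},W_S)=0=\Ext^1(P_{<0},W_S)$ by Lemma \ref{N} and \eqref{factor}. So restriction $\Hom(P,W_S)\to\Hom(P_{\ge0},W_S)=\Hom(P_{\ge0},V_S)$ is bijective. If $\deg S<0$, then $\Hom(P_{\ge0},V_S)=\Hom(P_{\ge0},\widetilde W_S)$ by Lemma \ref{hull}, and (F3) applies.
\end{proof}

\begin{prop}\label{tilting}
If $\gldim A_0<\infty$ and $p_s\le0$ for all $s$, then $V$ is tilting and $\uEnd(V)=\End(V)$.
\end{prop}

\begin{proof}
Suppose that $W_S$ is generated in a non-negative degree. Then $W_S=V_S$, and $\deg S\ge\deg NS\ge0$ because all $p_s\le0$. By \eqref{U} and Lemma \ref{Hom},
\[\Hom(V,W_S)=\Hom(U,W_S)=0.\]
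Every term of the minimal projective resolution of $V$ is a sum of such modules $W_S$. Hence no nonzero endomorphism of $V$ factors through its projective cover. For $\ell\ge1$, the module $\Omega^\ell V$ is contained in a term of this resolution, so $\Hom(V,\Omega^\ell V)=0$ and $\uHom(V,V[-\ell])=0$. Proposition \ref{silting} gives the rest.
\end{proof}

\subsection{The obstruction to tilting objects}

\begin{prop}\label{no tilting}
If $p_{\av}>0$ and $\uCM_0^{\ZZ}A$ has a tilting object $T$, then $A$ is AS-regular.
\end{prop}

\begin{proof}
Fix a simple module $S$. After replacing $T$ by some $T[m]$, we may assume that $S$ belongs to
\[\mathcal U:=\{X\in\FF\mid\uHom(T,X[\ell])=0\text{ for all }\ell>0\}.\]
We represent $T$ by a CM module. Under (F4), each $X\in\mathcal U$ becomes a complex with no cohomology in positive degrees, while $T[-\ell]$ becomes a module placed in degree $\ell$. So Lemma \ref{duality} gives
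\[D\uHom(T[-\ell],NX)\simeq\uHom(X,T[-\ell])=0\qquad(\ell>0).\]
Thus $\mathcal U$ is stable under $N$. By Lemma \ref{order}(2), it contains $S':=S(-ngp_{\av})$ for every $n\ge0$.

Choose $n$ so large that $T$ is generated in degrees less than $\deg S'$. For $\ell\ge0$, the module $\Omega^\ell S'$ lives in degrees $\ge\deg S'$, so $\Hom(T,\Omega^\ell S')=0$. Altogether $\uHom(T,S'[\ell])=0$ for all $\ell\in\ZZ$, and $S'=0$ in $\Dsg(A)$. So $S'$, and with it $S$, has finite projective dimension. By (F5), $A$ is AS-regular.
\end{proof}

\subsection{The endomorphism algebra}

\begin{prop}\label{Gamma}
If $\gldim A_0<\infty$ and $p_s\le0$ for all $s$, then parts \textup{(5)} and \textup{(6)} of Theorem \ref{main} hold.
\end{prop}

\begin{proof}
(5) By Proposition \ref{tilting}, $\Gamma=\End(V)$. By Lemma \ref{Hom}, passage to $\qgr A$ embeds $\Gamma$ in a matrix algebra over $Q$, with components $e_{\nu t}A_{j-i}e_{\nu s}$ for $j\le-p_t$ and $e_{\nu t}Q_{j-i}e_{\nu s}$ for $j>-p_t$. If $\Hom(W_S,W_{S'})\ne0$, then $\deg S\ge\deg S'$, by Lemma \ref{order}(1) applied to $NS$, $NS'$ and $n=-1$. Hence $\Hom(V^2,V^1)=0$. This completes the description of $\Gamma$.

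The module $X:=U_{<0}$ has finite length and is isomorphic to $V[1]$. Use (F4) to identify $\uCM_0^{\ZZ}A$ with $\per\Gamma$ so that $X$ corresponds to $\Gamma$. Lemma \ref{duality} gives
\[\uHom(X[-\ell],NX)\simeq D\uHom(X,X[-\ell]),\qquad\uHom(N^{-1}X,X[\ell])\simeq D\uHom(X[\ell],X).\]
These spaces vanish for $\ell\ne0$. For $\ell=0$, naturality shows that they are $D\Gamma$ as a right and as a left $\Gamma$-module respectively. So the perfect complexes $NX$ and $\RHom_\Gamma(N^{-1}X,\Gamma)$ are isomorphic to $D\Gamma$. Thus $D\Gamma$ has finite projective dimension on both sides, which means that $\Gamma$ is Iwanaga-Gorenstein.

(6) Since all $p_s\le0$, we have $V^2=W_{\ge0}$. By Lemma \ref{Hom}, $\Lambda:=\End(V^2)$ equals $\End_{\qgr A}(W)$. By Lemma \ref{window}, $W$ is a projective generator of $\qgr A$, so $\qgr A\simeq\mod\Lambda$.

Suppose that $\qgr A$ is semisimple. Then $\Lambda$ is semisimple, so the indecomposable summands of $V^2$ have division algebras as endomorphism rings, and there are no nonzero maps between non-isomorphic ones. As the quiver of $A_0$ is acyclic, each $e_sA_0e_s$ is a division algebra, and we can order $\II$ so that $e_{\nu t}A_0e_{\nu s}=0$ for $s>t$. List the terms $e_{\nu s}A(i)_{\ge0}$ of $V^1$ lexicographically in $(i,s)$, followed by the distinct indecomposable summands of $V^2$. By (5), all these objects have division algebras as endomorphism rings, and no nonzero map goes backwards. Since $V$ is tilting, the list is a full strong exceptional collection.

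Conversely, if such an ordering exists, then $\Lambda$ is Morita equivalent to a triangular matrix algebra with division algebras on the diagonal. By (F5), every object of $\qgr A$ has finite projective dimension. As projective objects are injective, $\qgr A$ is semisimple.
\end{proof}

\begin{ex}\label{example}
Let $A=k[x,y]/(y^2)$ with $\deg x=\deg y=1$. Then $A_0=k$, the Gorenstein parameter is $0$, and $Q=A[x^{-1}]$, so we may take $q=1$. Here $V=A(1)_{\ge0}$ and $\Gamma=Q_0\simeq k[t]/(t^2)$. Thus $V$ is an indecomposable tilting object which is not exceptional.
\end{ex}

\subsection{Proof of Theorem \ref{main}}
Parts (1) and (2) are Proposition \ref{silting}. Part (4) follows from Proposition \ref{tilting} and (F4), and parts (5) and (6) are Proposition \ref{Gamma}. Proposition \ref{no tilting} gives the ``only if'' part of (3).

It remains to prove the ``if'' part of (3). If $A$ is AS-regular, then $\uCM_0^{\ZZ}A=0$ and the zero object is tilting. Suppose that $p_{\av}\le0$, and let $B$ be the algebra of Theorem \ref{regrade}. Its Gorenstein parameters are at most $\lceil p_{\av}\rceil\le0$. By Proposition \ref{qgr}(4), the equivalence $\mod^{\ZZ}A\simeq\mod^{\ZZ}B$ induces a triangle equivalence $\uCM_0^{\ZZ}A\simeq\uCM_0^{\ZZ}B$. This category has a silting object by (2) for $A$, so $\gldim B_0<\infty$ by (1) for $B$. It therefore has a tilting object by (4) for $B$.\qed

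\end{document}
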